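# Reactive phase and slow poisoning in the ZGB model with inert sites

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Ziff–Gulari–Barshad model on a square lattice with inert sites, with instantaneous reaction and no diffusion. We prove that a reactive phase exists when the inert sites form suitably aligned rods. The surface then produces CO₂ forever whenever the CO arrival probability lies in the interval $0.270\le y\le0.275$. This holds for randomly placed rods covering any fraction of the available positions, and for periodic patterns of arbitrarily small density, whatever the rest of the surface looks like. The phase diagram is therefore not determined by the concentration of inert sites. For independent inert sites we prove that poisoning is slow. At every nonzero concentration, the production rate in the same interval is bounded below by a power of time. If the active sites percolate, so is the CO coverage of the infinite cluster, for every $y\ge0.270$. If they are subcritical, the production rate also has a power-law upper bound. The proofs rest on two finite systems of inequalities, which are given in full.

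## I. Introduction

Surface reaction models are standard examples of nonequilibrium phase transitions, but most of what is known about them comes from simulations and mean-field closures. In the model of Ziff, Gulari and Barshad (ZGB) [1], CO and O₂ molecules strike a square lattice with probabilities $y$ and $1-y$. A CO molecule needs one vacant site, and an O₂ molecule needs two adjacent ones. Neighboring CO and O react at once and leave the surface. Simulations give an O-poisoned phase below $y_1\simeq0.3874$, a CO-poisoned phase above $y_2\simeq0.5256$, and a reactive phase in between.

Hoenicke and Figueiredo [2] made a random fraction $P_d$ of the sites inert. In their simulations the reactive window shrinks as $P_d$ grows and is absent for $P_d>0.45$. They also found that the upper transition becomes continuous at $P_d=0.078$, an effect seen earlier by Hovi et al. [3]. Later work argues that weaker disorder already rounds this transition [4,5]. Fernandes and da Silva [6] scanned the whole $(y,P_d)$ plane. They found an additional line of apparent power-law decay of the CO coverage, with $0.277\le y\le0.361$. It lies below the O-poisoning transition, is absent at $P_d=0$, and was left unexplained.

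Rigorous results are scarce. Durrett and Swindle [7] proved poisoning of the clean lattice for small $y$ and for $y\ge2/3$. A reactive phase has been proved after changing the rules, either by adding fast stirring [7] or by replacing O₂ with a large polymer [8]. Proving one for the original rules on the clean lattice is Problem 5 of Durrett's survey [9]. We know of no earlier proof for these rules on a diluted square lattice either.

In this work we prove that the original rules have a reactive phase on a class of diluted lattices, which includes arbitrarily sparse perturbations of the clean one. We also prove that the model of Ref. [2] has a Griffiths regime, that is, a region of algebraically slow relaxation. Both results come from one fact: there are values of $y$ at which CO invades a corridor of width one while oxygen invades a corridor of width two. Each species then has a refuge in which it survives for an exponentially long time.

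Several ideas are borrowed. Meakin and Scalapino [10] simulated the model on narrow strips. Correcting the position of a front by a function of the nearby sites goes back to Ziezold and Grillenberger [11]. We use the block construction [12] and the rare-region mechanism [13]. Coexistence through habitats that favor different species is known in voter and contact models [14]. There the preference is put into the rates, whereas here it has to be derived from the geometry.

Sec. II treats a single front and Sec. III a finite corridor. Sec. IV proves the existence of the reactive phase, Sec. V deals with independent inert sites, and Sec. VI contains our conclusions. The transitions used in Sec. II are listed in the Appendix.

## II. Motion of a front

We call the sites that are not inert *active*. After rescaling time, each active site carries a Poisson clock of rate

$$\lambda=\frac{2y}{1-y},\qquad 0<y<1,\tag{1}$$

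and each bond between active sites carries a clock of rate 1. When the clock of a vacant site rings, CO is adsorbed there. When the clock of a bond with two vacant ends rings, an O atom is adsorbed at each end. A new particle with neighbors of the other species reacts with one of them, chosen uniformly, and both sites become vacant. Thus CO and O are never adjacent. We write $\mathcal G$ for the generator of this process.

A *corridor* is a horizontal strip of active sites, of width one or two, such that all sites immediately above and below it are inert. Width one gives a *chain*, and we call CO its *resident* species. Width two gives a *ladder*, whose resident species is O. A column of a corridor is *full* if all its sites hold the resident species. Throughout we assume

$$y\ge0.270\ \text{ for chains},\qquad y\le0.275\ \text{ for ladders}.\tag{2}$$

These conditions imply $\lambda\ge0.739$ and $\lambda\le0.76$, respectively. Constants may depend on $y$, but they can be taken uniform on $[0.270,0.275]$.

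Consider an infinite corridor in which all columns up to $X$ are full and column $X+1$ is not.

**Lemma 1.** *There is a function $h$ of columns $X+1,\dots,X+5$, with $0\le h<4$, and a constant $\epsilon_0>0$ with the following property. If $\Delta$ denotes the increment of $X+h$ in a transition, then in every configuration*

$$\sum_{\rm transitions}({\rm rate})\,\min(\Delta,5)\ \ge\ \epsilon_0 .\tag{3}$$

*Proof.* Tables I and II of the Appendix divide the configurations into classes and give $h$ on each class. For each clock they give a lower bound on the mean value of $X+h$ after it rings. This bound holds for every state of the columns that the class leaves unspecified. All increments used in these bounds are smaller than 5, so the truncation does not affect them.

Summing over the clocks, the left side of (3) is at least $\lambda\alpha+\beta$, in the units of the table. Here $\alpha$ is the contribution of the site clocks and $\beta$ that of the bond clocks. Every row of Table I has $\alpha>0$ and $0.739\,\alpha+\beta>0$. Every row of Table II has $\beta\ge0$ and $0.76\,\alpha+\beta>0$. Hence $\lambda\alpha+\beta>0$ under (2), and there are finitely many rows. ∎

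A transition lowers $X$ by at most one, so $\Delta\ge-5$. Only clocks in the seven columns after $X$ can change $X+h$.

## III. Finite corridors

Now take a corridor with columns $1,\dots,L$. The sites of its first and last columns are its *mouths*. A *run* is a maximal interval of full columns. The next lemma measures how far the corridor is from losing its resident species.

**Lemma 2.** *There are positive constants $\theta,\gamma,C_0$ and an integer $m$, independent of $L$ and of the surface outside the corridor, such that the following holds for large $L$. There are a number $\delta\le C_0e^{-\theta L}$ and a function $F$ of the sites of the corridor, with $e^{-\theta L}\le F\le1$, satisfying:*

*(a) $\mathcal GF\le-2\gamma F$ if $\delta<F<1$, and $\mathcal GF\le2\gamma F$ if $F\le\delta$. In all cases $\mathcal GF\le2\gamma\delta$.*

*(b) If $F<1$, the corridor contains a run.*

*(c) A run of $\ell$ columns implies $F\le C_0e^{-\theta\ell}$, and $C_0e^{-\theta m}<1$.*

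*(d) If $F\le\delta$, some run meets both the first $m$ and the last $m$ columns.*

*Proof.* For a run ending at column $j\le L-10$, put $D^+=\max(20,\,L-j-h)$, where $h$ is read from the columns after $j$. If $j>L-10$, put $D^+=20$. Define $D^-$ in the same way at the left end. For a run of $\ell$ columns,

$$L-\ell-8\le D^++D^-\le L-\ell+40 .\tag{4}$$

Follow a run with $\ell\ge5$ through one transition. It survives, and no transition changes both $D^+$ and $D^-$. The value of $D^+$ can change only if $L-j\ge20$, and then only through clocks inside the corridor.

If $D^+\ge25$, its new value is at most $D^+-\min(\Delta,5)$. For $|x|\le5$ and $\theta\le1/5$ we have $e^{-\theta x}-1\le-\theta x+25\theta^2$. Therefore, for small $\theta$, Lemma 1 gives constants $\gamma>0$ and $M\ge1$ such that

$$\mathcal Ge^{\theta D^\pm}\le-4\gamma e^{\theta D^\pm}+\gamma M .$$

The last term accounts for the case $D^\pm<25$.

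Put $u^\pm=M+e^{\theta D^\pm}$. Then $\mathcal Gu^\pm/u^\pm\le-4\gamma+5\gamma M/u^\pm$. This is always at most $\gamma$, and it is at most $-3\gamma$ when $u^\pm\ge5M$. Since $u^+$ and $u^-$ never jump together, $\mathcal G(u^+u^-)/(u^+u^-)$ is always at most $2\gamma$. It is at most $-2\gamma$ when $u^+u^->25M^2$. Define

$$F=\min\Big\{1,\ \min_{\rm runs}e^{-\theta(L-12)}u^+u^-\Big\},\qquad\delta=25M^2e^{-\theta(L-12)} .\tag{5}$$

If $F<1$, then by (4) a minimizing run has $\ell\ge5$, which proves (b). After a transition, $F$ is at most the value given by that same run. This proves (a), because $\mathcal GF\le0$ trivially when $F=1$.

By (4), $F\le(M+1)^2e^{\theta(52-\ell)}$, which gives (c) for large $m$. Finally, $F\le\delta$ forces $u^\pm\le25M$ for the minimizing run. This bounds $D^\pm$ and gives (d) after enlarging $m$. ∎

We next show that the resident species can cross the surface between two corridors.

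**Lemma 3.** *Let $Q$ consist of the $m$ columns at one end of a corridor. Let $S\supset Q$ be a finite connected set of active sites, and let $S^+$ be $S$ together with its active neighbors. Suppose $S$ contains a particle of the resident species. Then some sequence of at most $4|S^+|$ adsorptions in $S^+$, with suitable choices of reaction partners, makes every column of $Q$ full.*

*Proof.* If the resident is O and it covers $S^+$, there is nothing to prove. Otherwise $S^+$ has a site without O. As long as $S^+$ also contains an O, it contains a vacancy adjacent to one of its O atoms. Adsorb CO on that vacancy and let the two react. Repeating this removes all O from $S^+$. For a chain, finish by adsorbing CO on the vacancies of $Q$.

For a ladder, at least one O has been removed, so $S^+$ contains two adjacent vacancies. Let $U$ be their connected component of vacancies in $S^+$. If $U\ne S^+$, some $x\in U$ is adjacent to a CO at a site $z\in S^+$. Choose a neighbor $x'\in U$ of $x$, adsorb O₂ on $xx'$, and let the atom at $x$ react with $z$. If the atom at $x'$ stays, remove it by adsorbing CO at $x$. The set $U$ has now grown. Repeat until $S^+$ is empty, and then adsorb O₂ on the vertical bonds of $Q$. ∎

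Two disjoint corridors of equal width and length are *$r$-linked* if a path of active sites of length at most $r$ joins a mouth of one to a mouth of the other.

**Lemma 4.** *Let $K,K'$ be $r$-linked, and let $F,F'$ be their functions from Lemma 2. There is a function $Z$, with $1\le Z\le2$, such that*

$$\mathcal GZ\le-\frac cL\,Z\qquad\text{whenever }F<1\text{ and }F'>\delta .\tag{6}$$

*It depends only on $K$, $K'$ and the sites within distance $r+m+3$ of their mouths, with distance measured along active sites. The constant $c>0$ depends only on $r$ and $y$.*

*Proof.* Let $S$ consist of the linking path and the $m$ adjoining columns of each corridor. Let $Q$ be those $m$ columns of $K'$. Let $d\in[0,\infty]$ be the least number of adsorptions in $S^+$ that can make $Q$ full. By Lemmas 2(d) and 3, $F\le\delta$ implies $d\le d_0$, where $d_0$ depends only on $r$ and $m$.

Let $\Lambda\ge1$ bound the total rate of the clocks that can change $d$, and put $\psi=\omega^{-d}$ with $\omega>1$. Always $\mathcal G\psi\ge-\Lambda$. If $1\le d<\infty$, some transition of rate at least $c_0=\min(\lambda,1)/16$ lowers $d$, so

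$$\mathcal G\psi\ge[c_0(\omega-1)-\Lambda]\,\psi .$$

Choose $\omega$ so that the bracket equals 1. Then $\mathcal G\psi\ge\psi$ whenever $d\ge1$, including $d=\infty$. Now set

$$H=-\ln F'+\kappa\psi-\kappa'\ln F,\qquad\kappa=\frac\gamma\Lambda,\qquad\kappa'=\frac{\kappa\,\omega^{-d_0}}{4\gamma}.$$

We use the inequality $\mathcal G(-\ln F)\ge-\mathcal GF/F$. If $F'=1$, then $d\ge1$ by Lemma 2(c), so the first two terms of $H$ have drift at least $\kappa\psi$. If $\delta<F'<1$, their drift is at least $2\gamma-\kappa\Lambda=\gamma\ge\kappa\psi$.

If $\delta<F<1$, the third term has drift at least $2\gamma\kappa'$. If $F\le\delta$, its drift is at least $-2\gamma\kappa'$, but in that case $\kappa\psi\ge4\gamma\kappa'$.

Thus $\mathcal GH\ge2\gamma\kappa'$ on the set in (6). Since $0\le H\le C_1L$ for a constant $C_1$, we may take $Z=2-H/(C_1L)$. ∎

## IV. The reactive phase

From now on the process starts from the empty surface. A *relay* is a sequence $(K_i)_{i\in\mathbb Z}$ of disjoint corridors of the same width and length $L$, in which consecutive corridors are $r$-linked.

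**Theorem 1.** *Assume (2). There is $L_0=L_0(r,y)$ such that, on any surface containing a relay with $L\ge L_0$,*

$$P(K_i\text{ contains its resident species at time }t)\ge0.9\qquad\text{for all }i\text{ and all }t\ge L^2 .$$

*Proof.* Let $F_i$ be the function of Lemma 2 for $K_i$. Put $T=L^2$ and $I_n=[nT,(n+1)T]$. Fix a small $\epsilon>0$, and then take $L$ large, so that in particular $\delta<\epsilon$. Call $(i,n)$ *occupied* if $F_i\le\epsilon$ at some time in $I_n$.

We attach a few bad events to each $(i,n)$. For each of them we construct a bounded nonnegative supermartingale $Y$, with $Y_0\le2\epsilon$, whose final value is at least 1 on that event.

*Loss.* This is the event that $F_i\le\epsilon$ at some time in $I_n$, and $F_i=1$ at a later time not exceeding $(n+2)T$. Let $\sigma$ be the first time in $I_n$ at which $F_i\le\epsilon$. Put $Y_t=2\epsilon$ before $\sigma$. From $\sigma$ on, put

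$$Y_t=F_i(t)+2\gamma\delta\,[(n+2)T-t],$$

stopped when $F_i=1$ or $t=(n+2)T$. For large $L$ we have $4\gamma\delta T\le\epsilon$, so the jump at $\sigma$ is downward. By Lemma 2(a), $Y$ is a supermartingale.

*Failed transfer to $j=i\pm1$.* This is the event that $F_i<1$ and $F_j>\delta$ throughout $I_{n+1}$. Put $Y_t=2e^{-cT/L}$ before $I_{n+1}$. During $I_{n+1}$ put

$$Y_t=Z(t)\,e^{-c[(n+2)T-t]/L},$$

stopped when the condition fails or the interval ends. By Lemma 4, $Y$ is a supermartingale.

*Failed start, for $n=0$ only.* Fix $\ell$ with $C_0e^{-\theta\ell}\le\epsilon$, and cut $K_i$ into stretches of $\ell+6$ columns. In each stretch, mark the clocks of the middle $\ell$ sites if $K_i$ is a chain, or of the middle $\ell$ vertical bonds if it is a ladder. Call the stretch successful if, during $[0,1]$, all its marked clocks ring and none of its other clocks does. A successful stretch gives $F_i(1)\le\epsilon$. Stretches succeed independently, with a probability that does not depend on $L$. The bad event is that none succeeds, and $Y_t$ is its conditional probability given the history up to time $t$.

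Call $(i,n)$ *good* if none of its bad events, at most four in number, occurs. A good $(i,0)$ is occupied. If $(i,n)$ is good and occupied, then $F_i<1$ throughout $I_{n+1}$, and both $(i\pm1,n+1)$ are occupied.

It remains to control the dependence between these events. Two of the supermartingales can jump at the same ring of a clock only if their time windows overlap and they involve a common clock. A corridor can be entered only through its mouths, and a ball of fixed radius contains a bounded number of mouths. So each $(i,n)$ conflicts in this way with at most $J$ other pairs, where $J$ is independent of $L$ and $\epsilon$.

The supermartingales have finite variation. By integration by parts, a product of nonconflicting ones is again a supermartingale. Simultaneous downward jumps at deterministic times do not affect this. Any $k$ given pairs include at least $k/(J+1)$ nonconflicting ones, so for $8\epsilon<1$,

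$$P(k\text{ given pairs are all bad})\le(8\epsilon)^{k/(J+1)} .\tag{7}$$

We now apply the contour argument for oriented percolation [12]. Declare all pairs with $n<0$ good. Suppose no path of good pairs $(i,n),(i\pm1,n-1),\dots$ reaches level 0. Then the finite cluster reached from $(i,n)$ is surrounded by a contour. There are at most $C\,3^N$ possible contours of length $N\ge4$, and each forces at least $N/8$ prescribed pairs to be bad. By (7), this has probability at most

$$C\sum_{N\ge4}3^N(8\epsilon)^{N/[8(J+1)]},$$

which is less than $0.1$ for small $\epsilon$. If such a path does exist, then $(i,n)$ is good and occupied. Hence $F_i<1$ throughout $I_{n+1}$, and Lemma 2(b) finishes the proof. ∎

Let $R(t)$ be the expected number of CO₂ molecules produced per site and per unit time. On a random surface we average over the disorder. On a fixed surface we take the lower limit of averages over large boxes. The surface is *reactive* if $\liminf_{t\to\infty}R(t)>0$.

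Suppose that every $(L+1)$-th column of the lattice is kept active. These columns cut the rows into segments of $L$ sites. A *rod* is such a segment made entirely inert.

**Theorem 2.** *The following surfaces are reactive for all $y\in[0.270,0.275]$.*

*(a) Random rods. Fix any $f\in(0,1)$ and let $L\ge L_1(f)$. Make each segment a rod independently with probability $f$, and leave all other sites active. The concentration of inert sites is $P_d=fL/(L+1)$.*

*(b) Sparse patterns. For every $\epsilon>0$ there is a periodic set of density less than $\epsilon$, with a periodic assignment of active and inert sites on it, such that every surface agreeing with this assignment is reactive.*

*In both cases, for any given $y\in[0.270,1)$, the CO coverage of the corridors stays bounded away from zero if $L$ is large enough, so O poisoning does not occur.*

*Proof.* Consider six segments on top of one another, in the order rod, active, rod, active, active, rod. They contain a chain and a ladder, joined by four sites of the active column on their left. Call this connected set of $3L+4$ sites a *cell*.

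If a cell contains both species, it contains a vacancy adjacent to an O atom. The cell then produces CO₂ at rate at least $\lambda$. If its chain and its ladder both belong to relays, Theorem 1 shows that this happens with probability at least $0.8$ at each time $t\ge L^2$. So it suffices to find a positive density of such cells, with $r$ independent of $L$.

For (b), prescribe the active columns, and repeat the six rows above with vertical period $k$. The prescribed set has density at most $6/k+1/(L+1)$. Cells in a vertical stack form relays with $r=k+2$. Choose first $k$ and then $L$ large.

For (a), divide the space between consecutive active columns into blocks of $k$ rows. The blocks contain cells independently, each with probability at least

$$1-[1-f^3(1-f)^3]^{\lfloor k/6\rfloor}.$$

Choose $k$ so that this exceeds the threshold of oriented site percolation. With positive probability, a given block then starts two infinite paths of blocks containing cells, one directed north-east and one south-west. The cells along their union form relays with $r=2k+2$.

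The last assertion uses only the relay of chains. ∎

The process is Feller, so every limit point of its time-averaged laws is stationary [15]. In such a stationary state, each of the cells above contains both species with probability at least $0.8$.

In (b), the remaining sites may all be active. They may also be diluted independently at any concentration, including the range $P_d>0.45$ in which the surfaces of Ref. [2] are always poisoned.

## V. Independent inert sites

We return to the model of Ref. [2], in which each site is inert independently with probability $P_d\in(0,1)$. Let $p_c\simeq0.593$ be the site percolation threshold. Let $\rho_{\rm CO}(t)$ be the probability that the origin belongs to the infinite active cluster and holds CO.

**Theorem 3.** *There are constants $a,b,C\in(0,\infty)$, depending on $y$ and $P_d$, such that the following bounds hold for $t\ge2$.*

*(a) If $P_d<1-p_c$ and $y\ge0.270$, then $\rho_{\rm CO}(t)\ge t^{-a}$.*

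*(b) If $0.270\le y\le0.275$, then $R(t)\ge t^{-a}$ for every $P_d\in(0,1)$.*

*(c) If $P_d>1-p_c$, then $R(t)\le Ct^{-b}$ for every $y\in(0,1)$.*

*Proof.* Take a box of $L+2$ columns and eight rows. With probability at least $e^{-CL}$, its interior contains the three rods of a cell and all its other sites are active.

If $P_d<1-p_c$, consider also the event that some neighbor of the box is joined to infinity by active sites outside the box. This event is independent of the contents of the box. Its probability is at least the density of the infinite cluster. When it occurs, the cell belongs to that cluster.

Suppose that during $[0,1]$ all site clocks of the chain and all vertical bond clocks of the ladder ring, while no other clock touching the box does. This again has probability at least $e^{-CL}$, and both corridors are then completely full at time 1. For each corridor satisfying (2), Lemma 2(a,c) gives the conditional bound

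$$P(F(t)=1)\le E\,F(t)\le C_0e^{-\theta L}(1+2\gamma t).$$

This is at most $1/4$ if $L=\lceil C'\ln t\rceil$ with $C'$ large.

In case (a), the chain therefore contains CO with conditional probability at least $3/4$. In case (b), the cell contains both species with conditional probability at least $1/2$. Multiplying the probabilities and using translation invariance gives lower bounds of the form $e^{-C''L}$. This proves (a) and (b).

For (c), consider an active cluster of $s$ sites. There are at most twice as many vacant bonds as vacant sites, so each adsorption is of CO with probability at least $\lambda/(\lambda+2)=y$. Every CO adsorption raises $N_{\rm CO}-N_{\rm O}$ by one, and this difference lies in $[-s,s]$. Thus, from any state, the cluster is poisoned within $2s$ adsorptions with probability at least $y^{2s}$.

Until then, adsorptions occur at rate at least $\lambda$. The mean poisoning time is therefore at most $2sy^{-2s}/\lambda$. In subcritical percolation, the cluster of the origin has more than $s$ sites with probability at most $e^{-c's}$, for some $c'>0$ [16]. Hence

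$$R(t)\le(\lambda+4)\Big[e^{-c's}+\frac{2sy^{-2s}}{\lambda t}\Big].$$

Taking $s$ to be a small multiple of $\ln t$ proves (c). ∎

For $P_d>1-p_c$ and $0.270\le y\le0.275$, parts (b) and (c) place $R(t)$ between two powers of time. Algebraic decay thus occurs on a two-dimensional region of the phase diagram, and by itself it does not identify a transition line.

Part (a) covers the whole O-poisoned phase above $y=0.270$. Since CO leaves the surface only by reacting, the expected amount of CO₂ per site still to be produced after time $t$ is at least $t^{-a}$ there. All tabulated points of the unexplained line of Ref. [6] have $y>0.270$. This suggests that rare regions are responsible for that line, although our bounds do not determine the behavior at the short times simulated there.

## VI. Conclusions

We have proved that the ZGB rules, with no diffusion and no change in the reactants, sustain a reactive stationary state on a square lattice with inert sites. Such a state exists at concentrations arbitrarily close to zero and arbitrarily close to one. The closing of the reactive window found in Ref. [2] is therefore a property of independent dilution, and it does not follow from the concentration alone. Arbitrarily few inert sites can also keep the catalyst working at $y=0.27$, well inside the range where simulations show the clean surface to be poisoned. For independent dilution, the same refuges are rare, and we have shown that they make poisoning at most algebraically fast.

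We have not proved a reactive phase for the clean lattice or for independent dilution, and we have not determined the order of the CO-poisoning transition. The rod length required in Theorem 2 is large and has not been estimated. The interval $[0.270,0.275]$ is what tables of hand-checkable size provide, and we do not expect it to be optimal. It enters only through Lemma 1, so any extension of that lemma extends the theorems with it.

## Appendix: Transitions at the front

A class is specified by a word describing columns $X+1,X+2,\dots$. The tables use the following conventions.

- Each entry between semicolons belongs to one clock. A leading number counts clocks with the same entry.
- An entry gives the resulting class, in the case least favorable to $X+h$ among all states of the unspecified columns. If only the beginning of the new word is determined, the compatible class of smallest $h$ is shown.
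- Each suffix + raises $X$ by one, and the suffix − lowers it by one.
- Parentheses enclose equally likely outcomes. The sign = means no change.
- A clock that is not listed cannot lower $X+h$. A clock that may be unable to act is never credited with a gain.

The number $\alpha$ is the sum of the mean increments of the CO entries, rounded down to two decimals. The number $\beta$ is the corresponding sum for the O₂ entries.

### Chain

The letters are v (vacant), O, C (carbon monoxide) and x (either v or C). The class vvCC also includes vvCvx.

**Table I.** The chain. One column equals 1000 units.

| Class | $h$ | CO | O₂ | $\alpha$ | $\beta$ |
|---|---|---|---|---|---|
| vOO | 0 | vvOO | | 2 | 0 |
| vOvO | 306 | vvvO; (vvvO, vOvx); vOvx | | 4.5 | 0 |
| vOvx | 255 | 2 vvvvO | vOO | 350 | −255 |
| vvOO | 2 | vOO+; vvvO | vvOO− | 1356 | −1000 |
| vvOvO | 150 | vOvO+; vvvvO; (vvvvO, vvOvx); vvOvx | vvOO− | 1562.5 | −1148 |
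| vvOvx | 141 | vOvx+; 2 vvvvv | vvOO−; vvOO | 1742 | −1278 |
| vvvO | 360 | vvOO+; vCvO; vvvvO | vvOvO−; vOO | 2136 | −1570 |
| vvvvO | 430 | vvvO+; vCvvO; vvCvO; vvvvv | vvOvx−; vOO; vvOO | 2937 | −2147 |
| vvvvv | 455 | vvvvO+; vCvvx; vvCC; vvvC | vvOvx−; vOO; vvOO; vvvO; vvvvO | 3208 | −2342 |
| vvvvC | 530 | vvvC+; vCvvx; vvCC; vvvC | vvOvx−; vOO; vvOvx; vvvvv | 3266 | −2383 |
| vvvC | 788 | vvCC+; vCvC; vvCC | vvOvx−; vOvx; vvvvv | 3414 | −2513 |
| vvCvO | 1260 | vCvO+; vCCvO; 2 vvCC | vvvvv− | 2450 | −1805 |
| vvCC | 1035 | vCvvO+; vCCvx | vvvvv−; vvvvO | 2969 | −2185 |
| vCvO | 1784 | vOO++; vCvvO; vCvvx | | 5 | 0 |
| vCvvO | 1582 | vvOO++; vCCvO; vCvvx | vvvO | 1667 | −1222 |
| vCvvx | 1775 | vvvO++; vCCvx; vCvC | vvvO; vCvvO | 2200 | −1608 |
| vCvC | 2708 | vCvvO++; vCCC | vCvvx | 1276 | −933 |
| vCCvO | 2636 | vOO+++; 2 vCCvx | | 6 | 0 |
| vCCvx | 2457 | vvOO+++; vCCC | vCvvO | 1198 | −875 |
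| vCCC | 3110 | vOO++++ | vCCvx | 890 | −653 |

### Ladder

Writing a column as top/bottom, the letters are

O = O/O, V = v/v, C = CO/CO, t = v/O, b = O/v, p = v/CO, q = CO/v.

The letter n stands for any column without CO. Exchanging the two rows swaps t with b and p with q, and words related by this exchange are identified. The first letter can then be taken to be t or V. The class VpC also includes Vpq, the class Vpp also includes VpV, and the class tqC also includes tqp.

As an example, consider tVC, which has $h=266$ and three vacancies.

- CO arriving at the top of the first column removes the O on its left or the O below it. The outcomes are ttVC− and VVC, with values $449-400$ and $206$.
- CO arriving at the top of the second column stays, giving tqC.
- CO arriving at the bottom of the second column reacts, giving VVC.
- O₂ arriving on the horizontal bond fills the first column and removes one CO. The new word begins with Vp, so its value is at least $400+80$.
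- O₂ arriving on the vertical bond removes two CO. The new word begins with tVV, so its value is at least $364$.

Thus $\alpha=127.5+59+206-3\cdot266=-405.5$ and $\beta=480+364-2\cdot266=312$, so that $0.76\,\alpha+\beta=3.82$.

**Table II.** The ladder. One column equals 400 units.

| Class | $h$ | CO | O₂ | $\alpha$ | $\beta$ |
|---|---|---|---|---|---|
| VC | 0 | 2 tVC− | VVC | −268 | 206 |
| VpC | 80 | tVp−; tVq−; VC | tVC; (tVC, tqq) | −424 | 325 |
| Vpp | 145 | tVp−; tVq−; VC; VpC | 2 tVq; (VVp, VVV) | −684 | 529 |
| Vpb | 155 | tVp−; tVq−; 3 Vpp | 2 tVtq | −524 | 408 |
| VVC | 206 | 2 tVVC−; 2 VpC | VC+; 2 tVq; VVV | −736 | 565 |
| VVp | 241 | tVVp−; tVVq−; VpC; Vpp; VVC | VpC+; ttq; tVVC; VtV; (VtV, Vtq) | −819 | 639 |
| VVV | 291 | 2 tVVn−; 2 Vpp; 2 VVp | VVC+; 2 ttVC; VOV; 2 VtV | −996 | 779 |
| VVt | 328 | 2 tVVn−; Vpb; 3 VVV | Vtq+; ttbp; tttq; VOt; Vtb | −962 | 759 |
| VVO | 416 | 2 tVVn−; 4 VVt | VOV+; 2 ttOn; VOO | −1206 | 940 |
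| Vtq | 242 | tVtq−; (tVbp−, VVp); 2 VVp | tqC+; tbVC | −383 | 301 |
| VtV | 318 | tVtn−; (tVbn−, VVV); 2 VVV; Vtq | tVC+; tOVC; VOV | −613.5 | 477 |
| Vtt | 360 | tVtn−; (tVbn−, VVt); VVt; 2 VtV | ttq+; tObp; VOt | −665 | 533 |
| Vtb | 326 | tVtn−; (tVbn−, VVt); 2 (VVt, VtV); VtV | tbp+; tOtq | −495 | 388 |
| VtO | 372 | tVtn−; (tVbn−, VVO); (VVO, Vtt); Vtt; Vtb | tOVC+; tOOn | −571 | 458 |
| VOV | 385 | 2 (tVOn−, VtV); 2 VtV | VC++ | −531 | 415 |
| VOt | 428 | (tVOn−, Vtt); (tVOn−, Vtb); (Vtt, VOV); VOV | tqC++ | −556.5 | 431 |
| VOO | 535 | 2 (tVOn−, VtO); 2 VOt | VC+++ | −857 | 665 |
| tqC | 59 | (ttq−, VpC); VpC | | 3 | 0 |
| tqq | 172 | (ttq−, Vpp); Vpp; tqC | (tVq, tVVC) | −238.5 | 184.5 |
| tqV | 177 | (ttq−, Vpp); Vpp; tqC; tqq | tVtq; (tVtq, tqt); tqt | −258.5 | 204 |
| tqt | 131 | (ttq−, Vpb); (Vpb, tqV); (tqV, =) | | 5.5 | 0 |
| tVC | 266 | (ttVC−, VVC); tqC; VVC | VpC+; tVVC | −405.5 | 312 |
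| tVp | 267 | (ttVp−, VVp); tqC; VVp; tVC | tqC+; tbVC; (tbVC, tbp) | −339.5 | 266 |
| tVq | 349 | (ttVq−, VVp); tqq; VVp; tVC | VVC+; ttVC; (ttVC, ttq) | −561.5 | 433.5 |
| tVVC | 364 | (ttVn−, VVV); tqV; VVV; tVq; tVp | tVC+; tOVC; tbVp; ttVq; tVVn | −538 | 418 |
| tVVp | 389 | (ttVn−, VVV); tqV; VVV; tVq; tVp; tVVC | tVq+; tOVp; tbbp; ttVn; tVbn; (tVbn, tVbp) | −688 | 578.5 |
| tVVq | 366 | (ttVn−, VVV); tqV; VVV; tVq; tVp; tVVC | tVp+; tOVq; tbVn; tttq; tVtn; (tVtn, tVtq) | −550 | 421.5 |
| tVVn | 389 | (ttVn−, VVV); tqV; VVV; tVq; tVp; tVVq; tVVp | tVtq+; tOVn; tbbn; tttn; tVOn; tVtn | −686 | 535 |
| tVtq | 359 | (ttVn−, VVt); tqt; (VVt, tVVq); tVVq | tbp+; tOtq; tbtn | −375.5 | 287 |
| tVtn | 376 | (ttVn−, VVt); tqt; (VVt, tVVn); tVtq | tbtq+; tOtn; tbOn | −439 | 347 |
| tVbp | 447 | (ttVn−, VVt); VVt; 3 tVVp | ttq+; tObp; ttbn | −523.5 | 411 |
| tVbn | 462 | (ttVn−, VVt); VVt; 3 tVVn; tVbp | ttVC+; tObn; ttOn; tVOn | −613.5 | 487 |
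| tVOn | 455 | (ttVn−, VVO); (VVO, tVbn); 2 tVtn | tOVC+; tOOn | −368.5 | 292 |
| ttq | 402 | (tttq−, Vtq); 2 tVq | tVC+ | −345.5 | 264 |
| ttVC | 449 | (tttn−, VtV); 2 tVVC; ttq | VC++; tOVp; ttVn | −443.5 | 345 |
| ttVp | 484 | (tttn−, VtV); 2 tVVp; ttq; ttVC | VpC++; tObp; ttbn; (ttbn, ttbp) | −568.5 | 437.5 |
| ttVq | 470 | (tttn−, VtV); 2 tVVq; ttq; ttVC | VpC++; tOVn; tttn; (tttn, tttq) | −544.5 | 423 |
| ttVn | 505 | (tttn−, VtV); 2 tVVn; ttq; ttVq; ttVp | VVC++; tObn; ttOn | −673.5 | 522 |
| tttq | 483 | (tttn−, Vtt); tVtq; 2 ttVq | tqC++; tOtn | −389.5 | 301 |
| tttn | 527 | (tttn−, Vtt); tVtn; 2 ttVn; tttq | tbp++; tOOn | −522.5 | 406 |
| ttbp | 520 | (tttn−, Vtb); 2 (tVbp, ttVp); ttVp | tqC++ | −438.5 | 339 |
| ttbn | 567 | (tttn−, Vtb); 2 (tVbn, ttVn); ttVn; ttbp | tbp++ | −616.5 | 471 |
| ttOn | 642 | (tttn−, VtO); (tVOn, tttn); tttn; ttbn | VC+++ | −733.5 | 558 |
| tbp | 238 | (ttbp−, Vtq, tVp); (Vtq, tVp); (tVp, =) | | 2.66 | 0 |
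| tbVC | 326 | (ttbn−, VtV, tVVC); (VtV, tVVC); tVVC; tbp | tOVq; tbVn | −78 | 72 |
| tbVp | 333 | (ttbn−, VtV, tVVp); (VtV, tVVp); tVVp; tbp; tbVC | tOVn; tbbn; (tbbn, tbbp) | −67.17 | 111 |
| tbVq | 326 | (ttbn−, VtV, tVVq); (VtV, tVVq); tVVq; tbp; tbVC | tOtq; tbtn; (tbtn, tbtq) | −74.34 | 70 |
| tbVn | 333 | (ttbn−, VtV, tVVn); (VtV, tVVn); (tVVn, =); tbp; tbVq; tbVp | tOtn; tbOn; tbtn | −95.17 | 80 |
| tbtq | 320 | (ttbn−, Vtb, tVtq); (Vtb, tVtq, tbVq); (tVtq, tbVq) | | 3.5 | 0 |
| tbtn | 324 | (ttbn−, Vtb, tVtn); (Vtb, tVtn, tbVn); (tVtn, tbVn, =); tbtq | | 3 | 0 |
| tbbp | 355 | (ttbn−, Vtt, tVbp); (Vtt, tVbp); 2 tbVp | tObn | −25.84 | 34 |
| tbbn | 361 | (ttbn−, Vtt, tVbn); (Vtt, tVbn); 2 tbVn; tbbp | tOOn; tbOn | −43.34 | 47 |
| tbOn | 347 | (ttbn−, VtO, tVOn); (VtO, tVOn, tbbn); tbtn | | 10.33 | 0 |
| tOVC | 380 | (ttOn−, VOV, ttVC); ttVC; tbVC | tOVn | −6.34 | 11 |
| tOVp | 387 | (ttOn−, VOV, ttVp); ttVp; tbVp; tOVC | tObn; (tObn, tObp) | 19.33 | 1 |
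| tOVq | 391 | (ttOn−, VOV, ttVq); ttVq; tbVq; tOVC | tOtn; (tOtn, tOtq) | −22.34 | 31 |
| tOVn | 391 | (ttOn−, VOV, ttVn); (ttVn, =); tbVn; tOVq; tOVp | tOOn; tObn | −18.67 | 29 |
| tOtq | 402 | (ttOn−, VOt, tttq); (tttq, tOVq); tOVq | | 6.33 | 0 |
| tOtn | 408 | (ttOn−, VOt, tttn); (tttn, tOVn, =); tOVn; tOtq | | 2 | 0 |
| tObp | 383 | (ttOn−, VOt, ttbp); (tbbp, tOVp) | | 1.66 | 0 |
| tObn | 389 | (ttOn−, VOt, ttbn); (tbbn, tOVn); tObp | | 4.33 | 0 |
| tOOn | 422 | (ttOn−, VOO, ttOn); tOtn; tObn | | 4 | 0 |

## References

1. R. M. Ziff, E. Gulari and Y. Barshad, Phys. Rev. Lett. **56**, 2553 (1986).
2. G. L. Hoenicke and W. Figueiredo, *ZGB model with random distribution of inert sites*, arXiv:cond-mat/0008283.
3. J.-P. Hovi, J. Vaari, H.-P. Kaukonen and R. M. Nieminen, Comput. Mater. Sci. **1**, 33 (1992).
4. C. D. Lorenz, R. Haghgooie, C. Kennebrew and R. M. Ziff, Surf. Sci. **517**, 75 (2002).
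5. P. Villa Martín, J. A. Bonachela and M. A. Muñoz, Phys. Rev. E **89**, 012145 (2014).
6. H. A. Fernandes and R. da Silva, *Mapping the phase transitions of the ZGB model with inert sites via nonequilibrium refinement methods*, arXiv:1812.09944.
7. R. Durrett and G. Swindle, Probab. Theory Relat. Fields **98**, 489 (1994).
8. M. Bramson and C. Neuhauser, J. Comput. Appl. Math. **40**, 157 (1992).
9. R. Durrett, Ann. Appl. Probab. **19**, 477 (2009).
10. P. Meakin and D. J. Scalapino, J. Chem. Phys. **87**, 731 (1987).
11. H. Ziezold and C. Grillenberger, J. Appl. Probab. **25**, 1 (1988).
12. R. Durrett, *Ten lectures on particle systems*, Lecture Notes in Mathematics **1608**, 97 (Springer, 1995), Sec. 4 and Appendix.
13. A. J. Noest, Phys. Rev. Lett. **57**, 90 (1986); T. Vojta and M. Dickison, arXiv:cond-mat/0505354.
14. N. Lanchier and C. Neuhauser, Ann. Appl. Probab. **16**, 1385 (2006); C. Borile, A. Maritan and M. A. Muñoz, J. Stat. Mech. P04032 (2013).
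15. T. M. Liggett, *Interacting Particle Systems* (Springer, 1985), Chap. I.
16. G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999), Chaps. 5 and 6.
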